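\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mH}{\mathbb H}
\newcommand{\bd}{\partial^\infty}
\newcommand{\tX}{\tilde X}
\newcommand{\CH}{\check H}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}{Example}[section]

\title{Separation by spheres and rigidity of non-simple hyperbolic P-manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lafont proved Mostow rigidity and quasi-isometric rigidity for simple, thick hyperbolic P-manifolds, and asked what survives when the branching locus is itself allowed to branch. We show that a thick hyperbolic P-manifold of dimension $\geq 4$ is rigid, in either sense, if and only if its fundamental group does not split over a cyclic subgroup. In dimension $3$ we obtain the same criterion under a homological hypothesis. It follows that in every dimension $\geq 3$, a thick hyperbolic P-manifold with empty $1$-dimensional stratum is Mostow rigid. The main tool is a Borsuk--Ulam theorem for separating sets, which detects branching without using top-dimensional cycles.
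\end{abstract}

\section{Introduction.}

\subsection{Basic definitions.}

By Mostow's theorem, a closed hyperbolic manifold of dimension at least three is determined by its fundamental group. Lafont \cite{L1}, \cite{L2} extended this to certain singular spaces, obtained by gluing hyperbolic manifolds along entire boundary components. This paper concerns the larger class, also introduced by Lafont, in which boundary components may overlap only in part. We first recall the definitions. Ours are slightly more permissive than his, since the pieces need not be orientable or embedded.

\begin{Def}
An $n$-dimensional \emph{hyperbolic P-manifold} is a connected length space $X$ with a filtration $X_1\subset\dots\subset X_n=X$ of the following kind. The stratum $X_1$ is a finite metric graph, possibly empty or disconnected. For $k\geq2$, the stratum $X_k$ is obtained from $X_{k-1}$ by adding finitely many compact connected hyperbolic $k$-manifolds with totally geodesic, possibly empty, boundary. These are the \emph{$k$-chambers}. Their boundaries are attached by a map $\rho_k$ \emph{onto} $X_{k-1}$, which is injective and locally distance preserving on each boundary component.

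We call $X$ \emph{thick} if $X_{n-1}\neq\emptyset$ and each point of $X_{n-1}$ has at least three preimages under $\rho_n$. For $n\geq 3$, we call $X$ \emph{simple} if $X_{n-2}=\emptyset$.
\end{Def}

The universal cover $\tX$ is a proper CAT($-1$) space (see \cite[II.11]{BH}). Let $\tX_k$ be the preimage of $X_k$. Its components are convex and lie a definite distance apart, so their boundaries at infinity are pairwise disjoint. Connected lifts of $k$-chambers are convex, form a locally finite family, and will also be called $k$-chambers. A \emph{chamber} is an $n$-chamber. The boundary components of a $k$-chamber of $\tX$ are its \emph{walls}; they are isometric to $\mH^{k-1}$. The \emph{interior} of a $k$-chamber is the complement of its walls, and a \emph{line} is a bi-infinite geodesic.

\begin{Ex}\label{ex}
Let $W$ be a compact hyperbolic $n$-manifold with totally geodesic boundary. Suppose a totally geodesic hypersurface $E$ cuts one boundary component into two sides $V^+$ and $V^-$. Such $W$ exist for all $n\geq 3$, for instance by cutting open the arithmetic manifolds used in \cite{GT}. Let $\Lambda$ be a finite connected bipartite graph, with multiple edges allowed and all valences at least $3$. Take a copy of $V^+$ or $V^-$ for each vertex, according to its color, and glue all of these along $E$. For each edge, attach a copy of $W$ along the two pieces given by its endpoints. Each remaining boundary component of $W$ may be treated in the same way, or all its copies may be identified. The result is thick and not simple. If $n\geq4$, it has $X_1=\emptyset$.
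\end{Ex}

\begin{Def}
The stratum $X_1$ \emph{locally separates} $X$ if, for some $p\in X_1$, the set $B(p,r)-X_1$ is disconnected for all small $r>0$.
\end{Def}

The last definition is needed only in dimension $3$.

\begin{Def}
Let $X$ be thick and $3$-dimensional. A \emph{cycle} is a possibly infinite linear combination of oriented chambers of $\tX$, over some field, with zero boundary. We say that $X$ has \emph{enough cycles} if, for every $2$-chamber $V$ of $\tX$, some cycle is non-zero on one chamber containing $V$ and zero on another.
\end{Def}

This holds if $X$ is simple. More generally, it holds if $X_1$ is a disjoint union of circles whose links are connected graphs without cut vertices (Lemma \ref{links}).

\subsection{Statement of results.}

The main theorems of \cite{L2} give Mostow rigidity and quasi-isometric rigidity for \emph{simple}, thick hyperbolic P-manifolds of dimension $\geq 3$. Simplicity cannot just be dropped: Lafont observed in \cite{L1} that one can glue two such spaces along a closed geodesic, and then rotate one against the other. He asked there whether every hyperbolic P-manifold with $X_1=\emptyset$ is Mostow rigid, and raised the non-simple case again in \cite{L3}. Our main result identifies the obstruction exactly.

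\begin{Thm}[Mostow rigidity]\label{mostow}
Let $X$ be a thick hyperbolic P-manifold, either of dimension $\geq4$, or of dimension $3$ with enough cycles. The following are equivalent.
\begin{enumerate}
\item[(1)] $X_1$ does not locally separate $X$.
\item[(2)] $\pi_1(X)$ does not split over a trivial or infinite cyclic subgroup.
\item[(3)] $\mathrm{Out}(\pi_1(X))$ is finite.
\item[(4)] For every thick hyperbolic P-manifold $X'$ of dimension $\geq3$, every isomorphism $\pi_1(X)\to\pi_1(X')$ is induced by an isometry $X\to X'$.
\end{enumerate}
\end{Thm}

In dimension $3$, the condition $X_1=\emptyset$ is simplicity. So we obtain a positive answer to Lafont's question for thick P-manifolds, in all dimensions:

\begin{Cor}
Every thick hyperbolic P-manifold of dimension $\geq3$ with $X_1=\emptyset$ is Mostow rigid, in the sense of (4).
\end{Cor}

The next theorem describes all quasi-isometries, whether or not the group splits. It shows that $X_1$ is the only source of flexibility.

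\begin{Thm}[Quasi-isometric rigidity]\label{qi}
Let $X$ be as in Theorem \ref{mostow}, let $X'$ be a thick hyperbolic P-manifold of dimension $\geq3$, and let $f:\tX\to\tX'$ be a quasi-isometry.
\begin{enumerate}
\item[(a)] There are a bijection $W\mapsto W'$ between the chambers, and isometries $f_W:W\to W'$ at uniformly bounded distance from $f|_W$. Any two of the $f_W$ agree at every point outside $\tX_1$ where both are defined.
\item[(b)] If conditions (1)--(4) hold, then $f$ is at bounded distance from a unique isometry. Moreover, every finitely generated group quasi-isometric to $\pi_1(X)$ acts properly and cocompactly on $\tX$ by isometries.
\item[(c)] If they fail, some quasi-isometry of $\tX$ is not at bounded distance from any isometry.
\end{enumerate}
\end{Thm}

Let $T$ be the union of three rays with a common origin. Lafont recognizes branching by finding copies of $T\times\mR^{n-2}$ in $\bd\tX$. These come from three half-spaces of $\mH^n$ meeting along a hyperplane, and in the non-simple case such half-spaces need not exist. For instance, in Example \ref{ex} the coefficients of a locally finite $n$-cycle define a $1$-cycle on $\Lambda$, so they vanish on the bridges. If all edges at some vertex are bridges, no $n$-cycle passes through the corresponding $(n-1)$-chambers.

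We use the smaller space $T\times T\times\mR^{n-4}$ instead. One factor $T$ lies in the boundary of an $(n-1)$-chamber, and the other points into three chambers that contain it. We detect this space by a relation on pairs of points.

\begin{Def}
A closed subset $A$ of a metric space $Z$ \emph{separates} $\xi$ from $\eta$ if $Z-A$ is a disjoint union of open sets $U\ni\xi$ and $U'\ni\eta$. The two points are \emph{$m$-separable} if they are separated by a closed set that embeds in $S^m$.
\end{Def}

\begin{Thm}[Separation theorem]\label{sep}
Let $B=T^p\times\mR^q$, with $r=2p+q\geq2$. Let $\xi\neq\eta$ be points of a metric space $Z$. Suppose $j:B\to Z$ is a continuous injection with $j(0)=\xi$, and $j(y)\to\eta$ as $y\to\infty$. Then $\xi$ and $\eta$ are not $(r-2)$-separable.
\end{Thm}

\begin{Thm}[Recognition of chambers]\label{rec}
Let $X$ be as in Theorem \ref{mostow}, and let $X'$ be a thick hyperbolic P-manifold of dimension $\geq3$. If $\phi:\bd\tX\to\bd\tX'$ is a homeomorphism, then $X$ and $X'$ have the same dimension, and there is a bijection $W\mapsto W'$ between their chambers with $\phi(\bd W)=\bd W'$.
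\end{Thm}

Theorem \ref{rec} is false for general thick P-manifolds of dimension $3$, as we show in Section 5. We do not know whether Theorems \ref{mostow} and \ref{qi} hold in that dimension without enough cycles.

The overall plan, which is to recognize the chambers at infinity and then apply rigidity to each one, is Lafont's. So is the use of geodesic projection to the link of an interior point. We do not use his strong Jordan separation theorem. The non-embeddability of products of tripods goes back to van Kampen and Flores, and such obstructions were brought into coarse geometry by Bestvina, Kapovich and Kleiner \cite{BKK}. Other rigidity theorems for graphs of hyperbolic manifold groups appear in \cite{MSW}, \cite{Bi}, \cite{MSSW}. There the vertex groups come from closed manifolds and the edge groups have smaller cohomological dimension, whereas here the chambers and their walls give groups of the same dimension.

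Section 2 proves Theorem \ref{sep} and collects what we need about the boundary of one chamber. Section 3 proves Theorem \ref{rec}, and Section 4 deduces Theorems \ref{mostow} and \ref{qi}. Section 5 contains the $3$-dimensional example and two questions.

\section{Separation by subsets of spheres.}

\subsection{Proof of the separation theorem.}

We use the Borsuk--Ulam theorem in the following form \cite[Corollary 4.2]{De}. If $\Omega\subset\mR^r$ is a bounded open set with $0\in\Omega=-\Omega$, then every continuous map $\partial\Omega\to\mR^{r-1}$ takes the same value at some pair $v,-v$.

Identify $\mR^2$ with the plane $v_1+v_2+v_3=0$ in $\mR^3$, and $T$ with the union of the three non-negative coordinate axes. Define a continuous map $t:\mR^2\to T$ by
$$t(v)=\big(v_i-\max_{l\neq i}v_l\big)e_i,\qquad\text{where $v_i$ is a largest coordinate of $v$.}$$
Then $|t(v)|+|t(-v)|=\max_l v_l-\min_l v_l$. If $t(v)$ and $t(-v)$ are both non-zero, they lie on different rays. Hence $t(v)\neq t(-v)$ for $v\neq0$.

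Let $b:\mR^r\to B$ be the product of $p$ copies of $t$ with the identity of $\mR^q$, and put $a=j\circ b$. Then $a(0)=\xi$, and $a(v)\neq a(-v)$ for $v\neq0$. When $|v|$ is large, at least one of $a(v),a(-v)$ is close to $\eta$.

Suppose that $Z-A=U\sqcup U'$ as in the definition, and that $e:A\to S^{r-2}$ is an embedding. By Tietze's theorem, $e$ extends to a continuous map $\bar e$ from $Z$ to the closed unit ball of $\mR^{r-1}$. Put
$$F(z)=\frac{\bar e(z)}{1+d(z,A)},$$
with $F=0$ if $A$ is empty. Then $|F(z)|=1$ exactly when $z\in A$. The set
$$\Omega=\{v\in\mR^r: a(v)\in U\text{ and }a(-v)\in U\}$$
is open, symmetric and bounded, and contains $0$. So $F(a(v))=F(a(-v))$ for some $v\in\partial\Omega$. The points $a(\pm v)$ lie in $\bar U\subset U\cup A$, and are not both in $U$. Thus one of them lies in $A$. Comparing values of $|F|$ shows that the other does too. As $F$ is injective on $A$, we get $a(v)=a(-v)$. This is impossible, since $v\neq0$. \qed

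\subsection{The boundary of a chamber.}

Let $V\subset\mH^{d+1}$ be the universal cover of a compact hyperbolic manifold with totally geodesic, possibly empty, boundary. Then $\bd V$ is obtained from $S^d$ by removing the interiors of countably many pairwise disjoint closed round balls $D_i$. The spheres $\partial D_i$ are the boundaries at infinity of the walls. We write
$$(\bd V)^\circ=S^d-\bigcup D_i.$$

We need one result from decomposition theory. Suppose that a family of disjoint compact starlike sets, with diameters tending to zero, lies in the interior of a compact manifold. Then the quotient map collapsing each of them to a point is a limit of homeomorphisms that agree with it on the boundary. This goes back to Bean in dimension $3$; the form we use is a case of \cite[Theorem 1.1]{MOR}. Composing the quotient map with the inverse of one such homeomorphism gives:

\begin{Lem}\label{collapse}
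Let $N$ be $S^d$ or a closed round ball in $S^d$, and let $D_i$ be pairwise disjoint closed round balls in the interior of $N$. There is a continuous surjection $g:N\to N$, equal to the identity on $\partial N$, whose point preimages are the $D_i$ and single points.
\end{Lem}

We write $Q$ for the countable set of points $g(D_i)$. It lies in the interior of $N$. By compactness, $g$ restricts to a homeomorphism $N-\bigcup D_i\to N-Q$.

\begin{Lem}\label{carpet}
Suppose $d\geq2$.
\begin{enumerate}
\item[(a)] $(\bd V)^\circ$ is connected, and dense in $\bd V$.
\item[(b)] For distinct $\xi,\eta\in(\bd V)^\circ$, the one-point compactification of $T\times\mR^{d-2}$ embeds in $\bd V$, with $0\mapsto\xi$ and $\infty\mapsto\eta$.
\item[(c)] No two points of $\bd V$ are $(d-2)$-separable in $\bd V$.
\end{enumerate}
\end{Lem}

\begin{proof}
Apply Lemma \ref{collapse} with $N=S^d$. The set $(\bd V)^\circ\cong S^d-Q$ is non-empty and connected. It is dense because it is invariant under the deck group, which acts minimally on $\bd V$.

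For (b), identify $S^d$ with $\mR^d\cup\{\infty\}$ so that $g(\xi)=0$ and $g(\eta)=\infty$. The cone $T\times\mR^{d-2}\subset\mR^d$ lies in three hyperplanes, so almost every rotation of it misses $Q$. Pull back such a rotated cone by $g$.

A closed set that separates two points also separates all nearby pairs. So by (a), it suffices to prove (c) for points of $(\bd V)^\circ$. There it follows from (b) and Theorem \ref{sep}.
\end{proof}

\begin{Lem}\label{collar}
Suppose $d\geq2$, and let $H$ be a wall of $V$.
\begin{enumerate}
\item[(a)] Let $\Phi$ be a compact nowhere dense subset of $\bd H$, and let $\eta\in\Phi$. There is a continuous injection $j:(\Phi-\eta)\times[0,\infty)\to\bd V$ which tends to $\eta$ at infinity, with $j(y,0)=y$, and $j(y,s)\notin\bd H$ for $s>0$.
\item[(b)] If $d=2$, any three points of $\bd H$ are the endpoints of an embedded tripod in $\bd V$ whose other points avoid $\bd H$.
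\end{enumerate}
\end{Lem}

\begin{proof}
Let $N$ be the closed ball bounded by $\bd H$ that contains $\bd V$. Apply Lemma \ref{collapse} to the balls $D_i$ lying in $N$.

For (a), identify $N$ with $(\mR^{d-1}\times[0,\infty))\cup\{\infty\}$ so that $\eta=\infty$. For each $u\in\mR^{d-1}$, the map $(y,s)\mapsto(y+su,s)$ is a proper embedding of $(\Phi-\eta)\times[0,\infty)$. Its image contains a given point $(y_0,s_0)\in Q$ exactly when $y_0-s_0u\in\Phi$. As $s_0>0$, this excludes a closed nowhere dense set of $u$. By Baire's theorem, some $u$ gives an image disjoint from $Q$. Pull it back by $g$.

For (b), view $N$ as a Euclidean disk and join the three points by segments to an interior point. These segments miss $Q$ if that point avoids countably many straight lines. Again pull back by $g$.
\end{proof}

\section{Recognizing branching.}

In this section $X$ is a thick hyperbolic P-manifold of dimension $n\geq3$.

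\subsection{Connectedness and separation properties.}

\begin{Lem}\label{walls}
Let $k\geq2$.
\begin{enumerate}
\item[(a)] Every wall $H$ of dimension $k$ is a union of $k$-chambers, called its \emph{tiles}. The walls of the tiles are pairwise equal or disjoint, and each belongs to exactly two tiles. Any two tiles are connected by a chain in which consecutive tiles share a wall.
\item[(b)] A chamber that meets the interior of a $k$-chamber contains that $k$-chamber.
\item[(c)] Every $k$-chamber $V$ meets $\tX_1$ in a locally finite disjoint union of lines. Each is a wall of a $2$-chamber contained in $V$.
\end{enumerate}
\end{Lem}

\begin{proof}
By invariance of domain, $H$ meets the interior of any $k$-chamber in an open and closed subset of that interior. So $H$ contains every $k$-chamber whose interior it meets. These cover $H$, because they form a locally finite family and $H\cap\tX_{k-1}$ is nowhere dense in $H$. They are convex subsets of $H\cong\mH^k$ with disjoint interiors, each bounded by disjoint hyperplanes.

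If $E$ is a wall of one tile, then by local finiteness some other tile contains an open subset of $E$. That tile has $E$ as a wall, and the two tiles together form a neighborhood of $E$ in $H$. So no other wall of a tile meets $E$. Following a geodesic in $H$ gives the chain, which proves (a). Parts (b) and (c) follow from (a) by induction on the dimension.
\end{proof}

The space $\tX$ is a tree of spaces. It has a vertex for each chamber and for each component of $\tX_{n-1}$, and an edge for each pair $(W,H)$ with $H$ a wall of the chamber $W$. This edge divides $\tX$ into two closed convex sets $P^-(W,H)\supset W$ and $P^+(W,H)$, which intersect in $H$. By convexity,
\begin{equation}\label{sides}
\bd\tX=\bd P^-\cup\bd P^+,\quad \bd P^-\cap\bd P^+=\bd H,\quad
\bigcap_H\bd P^-(W,H)=\bd W.
\end{equation}
Every other chamber, and every component of $\tX_{n-1}$, lies in one of the sets $P^+(W,H)$. Its boundary at infinity therefore meets $\bd W$ only within $\bd H$, for a single wall $H$. In particular, it misses $(\bd W)^\circ$.

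\subsection{The geodesic passes through a chamber.}

Let $Y$ be a component of $\tX_k$, with $k\geq2$, and let $x$ be an interior point of a $k$-chamber $V\subset Y$. Let $\pi_x:\bd Y\to S^{k-1}$ be the continuous map sending $\xi$ to the initial direction of the ray from $x$ to $\xi$.

The directions that hit a given wall of $V$ form the interior of a round ball $D_i$, and $D_i$ lies in an open hemisphere. The balls $D_i$ are pairwise disjoint. A ray in any other direction stays in the interior of $V$, so it is determined by that direction. Thus
\begin{equation}\label{inj}
\pi_x^{-1}(\pi_x(\xi))=\{\xi\}\quad\text{for all }\xi\in\bd V.
\end{equation}

\begin{Prop}\label{thin}
If a line in $Y$ meets the interior of a $k$-chamber, its endpoints are $(k-2)$-separable in $\bd Y$.
\end{Prop}

\begin{proof}
Choose $x$ on the line, and let $\xi,\eta$ be the endpoints. The directions $\pi_x(\xi)$ and $\pi_x(\eta)$ are antipodal, so no $D_i$ contains both. They therefore have distinct images under the map $g:S^{k-1}\to S^{k-1}$ of Lemma \ref{collapse}. Choose a round $(k-2)$-sphere $\Sigma$ that separates these images and misses the countable set $Q$. The compact set $(g\circ\pi_x)^{-1}(\Sigma)$ separates $\xi$ from $\eta$. By (\ref{inj}), it maps injectively to $\Sigma$.
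\end{proof}

\begin{Lem}\label{dim}
Let $W'$ be a chamber of dimension $n'\geq3$ in the universal cover of a hyperbolic P-manifold, and let $C\subset\bd\tX$ be homeomorphic to $\bd W'$. Then $n\geq n'$. If $n=n'$, some line with both endpoints in $C$ meets the interior of a chamber of $\tX$.
\end{Lem}

\begin{proof}
Let $k\geq 1$ be least such that all lines with both endpoints in $C$ lie in $\tX_k$. Then $C\subset\bd Y$ for a single component $Y$ of $\tX_k$. Since $C$ is connected, $Y$ is not a tree, so $k\geq2$. By minimality, one of these lines meets the interior of a $k$-chamber. Proposition \ref{thin} gives two points that are $(k-2)$-separable in $C$. By Lemma \ref{carpet}(c), no two are $(n'-3)$-separable. Hence $n\geq k\geq n'$, which gives both assertions.
\end{proof}

\subsection{The geodesic is trapped in an $(n-1)$-chamber.}

\begin{Prop}\label{fat}
If $n\geq4$ and $V$ is an $(n-1)$-chamber, then no two points of $\bd V$ are $(n-2)$-separable in $\bd\tX$.
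\end{Prop}

\begin{proof}
Separability is an open condition, so by Lemma \ref{carpet}(a) we may take the two points $\xi,\eta$ in $(\bd V)^\circ$. Lemma \ref{carpet}(b), with $d=n-2$, gives a compact set $\Phi\subset\bd V$ containing $\eta$, and a homeomorphism $\Phi-\eta\cong T\times\mR^{n-4}$ taking $\xi$ to $0$.

By thickness, $V$ lies in walls $H_1,H_2,H_3$ of three distinct chambers $W_1,W_2,W_3$. The set $\Phi$ has dimension $n-3$, so it is nowhere dense in each $\bd H_i$. Lemma \ref{collar}(a) gives maps $j_i:(\Phi-\eta)\times[0,\infty)\to\bd W_i$. For $s>0$, the point $j_i(y,s)$ lies in $\bd W_i-\bd H_i$, so it is in the boundary of no other chamber. The three maps therefore combine to a continuous injection
$$T\times T\times\mR^{n-4}\cong T\times(\Phi-\eta)\longrightarrow\bd\tX.$$
It sends $0$ to $\xi$ and tends to $\eta$ at infinity. Now apply Theorem \ref{sep} with $r=n$.
\end{proof}

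In dimension $3$ there is no room for the second tripod, and we use a cycle in its place.

\begin{Prop}\label{fat3}
If $n=3$ and $X$ has enough cycles, then for every $2$-chamber $V$, no two points of $\bd V$ are $1$-separable in $\bd\tX$.
\end{Prop}

\begin{proof}
Choose chambers $W_1,W_2\supset V$ and a cycle $z$ with $z(W_1)\neq0$ and $z(W_2)=0$. We use \v Cech cohomology over the field of coefficients of $z$. Let $H$ be the wall of $W_2$ containing $V$, and put $M=P^+(W_2,H)$. The only chamber that meets $M$ without lying in it is $W_2$. So the restriction of $z$ to $M$ is still a cycle.

Take $x$ in the interior of $W_1\subset M$, and let $\alpha\in\CH^2(\bd M)$ be the pullback under $\pi_x$ of a generator of $\CH^2(S^2)$. The compactification $M\cup\bd M$ is contractible, so $\CH^2(\bd M)\cong H^3_c(M)$. Geodesic retraction onto a small ball around $x$ shows that $\alpha$ corresponds to a generator of the compactly supported cohomology of that open ball. The cycle $z$ evaluates to $\pm z(W_1)$ on this class, with the usual normalization. Hence $\alpha\neq0$.

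Suppose that $\bd\tX-A=U\sqcup U'$ separates $\xi\in U\cap\bd V$ from $\eta\in U'\cap\bd V$, and that $A$ embeds in $S^1$. The set $(\bd W_2)^\circ$ is connected and accumulates at both $\xi$ and $\eta$, so it meets $A$. It is disjoint from $\bd M$. Therefore $A\cap\bd M$ embeds as a proper closed subset of $S^1$, and $\CH^1(A\cap\bd M)=0$.

The closed sets $\bd M-U$ and $\bd M-U'$ cover $\bd M$ and intersect in $A\cap\bd M$. By (\ref{inj}), the image of the first under $\pi_x$ omits $\pi_x(\xi)$, and the image of the second omits $\pi_x(\eta)$. So $\alpha$ vanishes on both. The Mayer--Vietoris sequence gives $\alpha=0$, a contradiction.
\end{proof}

Suppose that $n=3$ and $X_1$ is a disjoint union of circles. The \emph{link} of a line $\ell\subset\tX_1$ is a finite graph without loops. Its vertices are the $2$-chambers containing $\ell$. Each chamber containing $\ell$ gives an edge, joining the two tiles of its wall that meet along $\ell$.

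\begin{Lem}\label{links}
If every such link is connected and has no cut vertex, then $X$ has enough cycles. In particular this holds when $X_1=\emptyset$.
\end{Lem}

\begin{proof}
Given a $2$-chamber $V$, select two of the chambers containing it. For each wall $\ell$ of $V$, they give two edges at the vertex $V$ of the link of $\ell$. Extend these to a simple circuit, and select all of its edges. Every other vertex of the circuit is a $2$-chamber lying in exactly two selected chambers. Repeat the step across its remaining walls, and continue.

Let $Y\supset V$ be the component of $\tX_2$. The incidence graph of $2$-chambers and lines of $\tX_1$ in $Y$ is a tree, and the tiles of any wall span a subtree. So a chamber selected at one tile of its wall is selected at all of them. Each $2$-chamber of $Y$ now lies in zero or two selected chambers.

Each selected chamber meets further components of $\tX_2$. Repeat the construction in each of these, starting from that chamber and one other, and continue outwards. Since $\tX$ is a tree of spaces, these choices are independent. The selected chambers form a cycle over $\mZ/2$ that uses only two of the chambers containing $V$.
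\end{proof}

\subsection{Proof of Theorem \ref{rec}.}

Lemma \ref{dim}, applied to $\phi$ and $\phi^{-1}$, shows that $X$ and $X'$ have the same dimension $n$. Say that $\phi$ \emph{respects branching} if, for each $(n-1)$-chamber $V$, there is a component $Y'$ of $\tX'_{n-1}$ with $\phi(\bd V)\subset\bd Y'$.

\begin{Claim}
The map $\phi$ respects branching.
\end{Claim}

By Proposition \ref{fat} or \ref{fat3}, no two points of $\phi(\bd V)$ are $(n-2)$-separable. By Proposition \ref{thin}, every line between two of them lies in $\tX'_{n-1}$. Distinct components of $\tX'_{n-1}$ have disjoint boundaries at infinity, so all these lines lie in one component.

\begin{Claim}
If a homeomorphism $\phi$ respects branching, then for each chamber $W'$ of $\tX'$ there is a chamber $W$ of $\tX$ with $\phi^{-1}(\bd W')\subset\bd W$.
\end{Claim}

Here we use only that $X$ and $X'$ are thick of dimension $n\geq3$. Put $C=\phi^{-1}(\bd W')$. By Lemma \ref{dim}, some line $\ell$ with endpoints in $C$ meets the interior of a chamber $W$. Let $H$ be any wall of $W$. Adjacent tiles of $H$ have ideal points in common, so by Lemma \ref{walls}(a) the boundaries of all tiles are mapped into the same $\bd Y'$. Their union is dense in $\bd H$, being invariant under the cocompact stabilizer of $H$. Thus $\phi(\bd H)\subset\bd Y'$.

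It follows that $\phi^{-1}((\bd W')^\circ)$ misses $\bd H$. This set is connected and dense in $C$. By (\ref{sides}), $C$ lies in $\bd P^+(W,H)$ or in $\bd P^-(W,H)$. The first would force $\ell\subset P^+(W,H)$, which is false. So the second holds for every $H$, and $C\subset\bd W$.

\begin{Claim}
The map $\phi^{-1}$ respects branching.
\end{Claim}

For $n\geq4$, this is Claim 1 with the two spaces exchanged. Let $n=3$, and let $V'$ be a $2$-chamber contained in distinct chambers $W'_1,W'_2,W'_3$. By Claims 1 and 2, there are chambers $W_i$ with $\phi^{-1}(\bd W_i')\subset\bd W_i$.

Fix three points of $\bd V'$. Lemma \ref{collar}(b) joins them by a tripod in each $\bd W_i'$, and these tripods meet only at their endpoints. So $\bigcup\bd W_i'$ contains the non-planar graph $K_{3,3}$. Each $\bd W_i$ embeds in $S^2$, so the $W_i$ are not all equal. Hence $\phi^{-1}(\bd V')$ lies in the boundaries of two distinct chambers. It therefore lies in $\bd H$ for a single wall $H$, which proves the claim.

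\medskip
We can now apply Claim 2 to both $\phi$ and $\phi^{-1}$. An inclusion $\bd W_1\subset\bd W_2$ between boundaries of chambers forces $W_1=W_2$. So all the inclusions obtained are equalities, and they define the required bijection. \qed

\section{Rigidity results.}

\subsection{Isometries between chambers.}

We use the following theorem, proved by Frigerio \cite{Fr}. It is also a special case of a theorem of Bonk, Kleiner and Merenkov \cite[Theorem 1.4]{BKM}, who credit this case to Kapovich, Kleiner, Leeb and Schwartz.

\begin{Thm}\label{folk}
Let $W,W'$ be universal covers of compact hyperbolic $n$-manifolds with non-empty totally geodesic boundary, where $n\geq3$. Every quasi-isometry $W\to W'$ is at finite distance from an isometry.
\end{Thm}

\begin{Lem}\label{unique}
For $k\geq2$, an isometric embedding of a $k$-chamber $V$ in a CAT($-1$) space is determined by its values on $\bd V$.
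\end{Lem}

\begin{proof}
Let $\ell$ be a line in $V$, and choose $\zeta\in\bd V$ that is not an endpoint of $\ell$. The boundary values determine the oriented image of $\ell$. They also determine the image of the unique point where a Busemann function of $\zeta$ is minimal on $\ell$. So two embeddings with the same boundary values agree on every line of $V$. The set where they agree is closed and convex, and $V$ is the closed convex hull of its lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qi}(a)]
Let $\phi$ be the boundary homeomorphism of $f$, and let $W\mapsto W'$ be the bijection of Theorem \ref{rec}. By cocompactness, each point $x\in W$ is uniformly close to all three sides of some ideal triangle with vertices in $\bd W$. By the Morse lemma, $f(x)$ is uniformly close to all three sides of the image triangle, which lies in $W'$. The same holds for a coarse inverse of $f$. So $f|_W$ is close to a quasi-isometry $W\to W'$, and Theorem \ref{folk} gives an isometry $f_W:W\to W'$ with boundary values $\phi$.

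The point $f_W(x)$ is close to all three sides of the same image triangle. Hence $d(f(x),f_W(x))$ is bounded in terms of $X$, $X'$ and the quasi-isometry constants only.

Finally, a point outside $\tX_1$ lies in the interior of a $k$-chamber $V$ with $k\geq2$. Every chamber $W$ containing the point contains $V$, by Lemma \ref{walls}(b). By Lemma \ref{unique}, the maps $f_W$ for all these chambers agree on $V$.
\end{proof}

\subsection{Cyclic splittings.}

Say that two chambers are \emph{joined at $p$} if they contain a common $k$-chamber, with $k\geq2$, which contains $p$. Let $p\in\tX_1$, and let $r$ be small. As $W$ runs over the chambers containing $p$, the sets $(B(p,r)\cap W)-\tX_1$ form a finite closed cover of $B(p,r)-\tX_1$. Each is connected, being a half-ball with a segment removed. By Lemma \ref{walls}(b), two of them meet exactly when the chambers are joined at $p$. Away from $\tX_1$, any two chambers containing $p$ are joined at $p$. So condition (1) of Theorem \ref{mostow} is equivalent to the following.
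\begin{itemize}
\item[$(*)$] For every $p\in\tX$, any two chambers containing $p$ are connected by a chain of chambers in which consecutive terms are joined at $p$.
\end{itemize}

\begin{Prop}\label{split}
Let $X$ be any thick hyperbolic P-manifold of dimension $\geq3$. Then conditions (1) and (2) are each equivalent to the statement that no set of at most two points separates $\bd\tX$. If they fail, $\mathrm{Out}(\pi_1(X))$ is infinite.
\end{Prop}

\begin{proof}
Assume $(*)$, and suppose that $\bd\tX-A=U\sqcup U'$, with $U,U'$ open and $|A|\leq2$. By Lemma \ref{carpet}(c), each set $\bd W-A$ lies in $U$ or in $U'$. Chambers that are joined at a point have infinitely many ideal points in common, so they lie on the same side. By $(*)$ and the connectedness of $\tX$, all chambers lie on the same side. The union of their boundaries is dense in $\bd\tX$, so the other side is empty.

This in turn implies (2). Indeed, if a hyperbolic group splits over a trivial or infinite cyclic subgroup, the limit set of that subgroup separates the boundary (see \cite{Bo}).

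Now suppose that $(*)$ fails at $p$. We show that $\Gamma=\pi_1(X)$ splits over $\mZ$ and that $\mathrm{Out}(\Gamma)$ is infinite. Form a space $\hat X$ from the disjoint union of the chambers of $\tX$ by identifying all copies of each $k$-chamber, for every $k\geq2$. The natural map $\hat X\to\tX$ is bijective over $\tX-\tX_1$. By Lemma \ref{walls}(c), the identifications match whole lines of $\tX_1$ with whole lines. So the preimage $L$ of $\tX_1$ is a disjoint union of lines, each mapped isometrically onto a wall of a $2$-chamber. Since $(*)$ fails, there are distinct lines $\lambda_1,\lambda_2\subset L$ whose images $\ell_1,\ell_2$ both contain $p$.

We recover $\tX$ by attaching $\hat X$ to $\tX_1$ along $L$. Hence $\tX$ is homotopy equivalent to a graph of spaces, whose vertex spaces are the components of $\hat X$ and of $\tX_1$, and whose edge spaces are the lines of $L$. As $\tX$ is simply connected, the underlying graph is a tree. The group $\Gamma$ acts on it without inversions.

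The line $\lambda_1$ is a wall of a $2$-chamber in $\hat X$, and covers a boundary circle of a $2$-chamber of $X$. Let $\langle c\rangle\cong\mZ$ be the corresponding deck group, which preserves $\lambda_1$. This circle embeds in $X$, so every $\gamma\in\Gamma$ with $\gamma\ell_1\cap\ell_1\neq\emptyset$ lies in $\langle c\rangle$. Therefore the stabilizer of $\lambda_1$ is $\langle c\rangle$, and $\lambda_2$ is not in the orbit of $\lambda_1$.

Collapse all edges of the tree outside that orbit. One endpoint of $\lambda_1$ is a component of $\hat X$. The other has been merged, through $\lambda_2$, with a component of $\hat X$. So both vertex stabilizers contain the stabilizer of a chamber, and are non-elementary. We obtain a splitting $\Gamma=G_1*_{\langle c\rangle}G_2$ or $\Gamma=G_1*_{\langle c\rangle}$, with the $G_i$ non-elementary.

Consider the Dehn twist that fixes $G_1$ and conjugates $G_2$ by $c$, or multiplies the stable letter by $c$. A non-elementary subgroup of the torsion-free hyperbolic group $\Gamma$ has trivial centralizer. So every non-zero power of the twist is a non-trivial automorphism. It fixes $G_1$ pointwise, and hence is not inner.
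\end{proof}

\begin{Prop}\label{glue}
In the setting of Theorem \ref{qi}, suppose that $X$ satisfies (1). Then the maps $f_W$ combine to an isometry $F:\tX\to\tX'$. It is the only isometry with the same boundary values as $f$.
\end{Prop}

\begin{proof}
By Lemma \ref{unique}, if two chambers are joined at $p$, their isometries agree at $p$. So by $(*)$, the $f_W$ define a map $F:\tX\to\tX'$. It is $1$-Lipschitz, because every geodesic segment is a finite union of segments lying in chambers.

Proposition \ref{split} expresses (1) as a topological property of the boundary, so $X'$ satisfies (1) as well. The same argument then combines the $f_W^{-1}$ into a $1$-Lipschitz inverse of $F$. Thus $F$ is an isometry. It is at bounded distance from $f$ by Theorem \ref{qi}(a), and uniqueness follows from Lemma \ref{unique}.
\end{proof}

\subsection{Mostow rigidity.}

We prove Theorem \ref{mostow}. Proposition \ref{split} gives (1)$\Leftrightarrow$(2) and (3)$\Rightarrow$(1).

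Assume (1), and let $\psi:\pi_1(X)\to\pi_1(X')$ be an isomorphism. It induces a quasi-isometry $\tX\to\tX'$ whose boundary map is $\psi$-equivariant. Let $F$ be the isometry given by Proposition \ref{glue}. For $\gamma\in\pi_1(X)$, the isometries $F$ and $\psi(\gamma)^{-1}F\gamma$ have the same boundary values, so they are equal. Thus $F$ descends to an isometry $X\to X'$ inducing $\psi$. This proves (4).

Assume (4). Taking $X'=X$ shows that $\mathrm{Isom}(X)$ surjects onto $\mathrm{Out}(\pi_1(X))$. By thickness, $X-X_{n-1}$ is the set of points with an $n$-manifold neighborhood, so isometries permute the chambers. Each chamber of $X$ has a finite isometry group, since its double is a closed hyperbolic manifold. So $\mathrm{Isom}(X)$ is finite, and (3) holds. \qed

\subsection{Quasi-isometric rigidity.}

It remains to prove parts (b) and (c) of Theorem \ref{qi}. The first assertion of (b) is Proposition \ref{glue}.

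A finitely generated group $G$ quasi-isometric to $\pi_1(X)$ has a proper, cobounded quasi-action on $\tX$ with uniform constants. Replace each of these quasi-isometries by the isometry with the same boundary values. By uniqueness, this defines a homomorphism $G\to\mathrm{Isom}(\tX)$. The bound in part (a) depends only on the constants, so the resulting action is proper and cocompact.

For (c), suppose that every quasi-isometry of $\tX$ is at bounded distance from an isometry. That isometry is determined by its boundary values, by Lemma \ref{unique}. The argument of the previous subsection, with $X'=X$, then shows that $\mathrm{Out}(\pi_1(X))$ is finite. So (1)--(4) hold. \qed

\section{Concluding remarks.}

We first show that some extra hypothesis is needed in Theorem \ref{rec} when $n=3$.

\begin{Prop}
There is a thick $3$-dimensional hyperbolic P-manifold $X$, satisfying (1), such that $\bd\tX$ is a Menger curve. Some homeomorphism of $\bd\tX$ fails to permute the boundaries of the chambers.
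\end{Prop}

\begin{proof}
Start from a trivalent tree with six leaves, and join each leaf to a new vertex by three parallel edges. The resulting graph $\Lambda$ is bipartite with all valences at least $3$. It has $27$ edges, of which $9$ are bridges.

Let $W$ be a compact orientable hyperbolic $3$-manifold with totally geodesic boundary having at least three components. Choose a separating simple closed geodesic in each of the first three. Divide $27$ copies of $W$ into three groups of nine. For $i=1,2,3$, glue their $i$-th boundary components according to $\Lambda$, as in Example \ref{ex}, with the $i$-th group corresponding to the bridges. Identify all copies of each remaining boundary component. The links are connected, so (1) holds, and hence so does (2) by Proposition \ref{split}.

The group $H^3_c(\tX;\mZ)$ is generated by the oriented chambers. Each $2$-chamber gives the relation that the signed sum of the chambers containing it is zero. Every chamber is a bridge in the link of some line $\ell$. Orient the $2$-chambers containing $\ell$ so that they all induce the same orientation on $\ell$, and add the relations for the vertices on one side of the bridge. All terms cancel except that chamber. Hence $H^3_c(\tX;\mZ)=0$, and $\bd\tX$ is $1$-dimensional by \cite{BM}.

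A $1$-dimensional boundary of a torsion-free hyperbolic group satisfying (2) is a circle, a Sierpi\'nski carpet or a Menger curve \cite[Theorem 1]{KK}. Ours contains $K_{3,3}$, as in Claim 3, so it is a Menger curve. The Menger curve is homogeneous \cite{An}. But some points of $\bd\tX$ lie in the boundary of exactly one chamber, and others in the boundaries of at least three.
\end{proof}

Rigidity for these examples, if it holds, cannot be seen in the topology of the boundary alone.

\medskip
\noindent{\bf Question:} Do Theorems \ref{mostow} and \ref{qi} hold for all thick hyperbolic P-manifolds of dimension $3$?
\medskip

Thickness is the other hypothesis that we have kept, and Lafont's question in \cite{L1} was stated without it. If $\Lambda$ is taken to be a circuit in Example \ref{ex}, one obtains singular manifolds of the type studied by Gromov and Thurston \cite{GT}. Proposition \ref{fat} has no counterpart for them, since no $(n-1)$-chamber lies in three chambers. Sisto and Viaggi \cite{SV} give some criteria for distinguishing the homotopy types of Gromov--Thurston manifolds.

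\medskip
\noindent{\bf Question:} In dimension $\geq4$, does Mostow rigidity hold for hyperbolic P-manifolds with $X_1=\emptyset$ that are not thick?

\end{document}
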